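\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\ic}{\mathrm{IC}}

\title{Screening by Personalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what private preferences cost a large recommendation platform that cannot pay its users to test new products. Suppose that different users would sometimes choose differently if fully informed. Under regularity conditions, every accurate learning policy with a short testing phase can then be made exactly truthful and obedient in steady state, at a factor $1+\epsilon$ in regret. This holds for any number of products, multidimensional types, and any feedback technology that treats users alike. If the unconstrained cost of learning varies slowly with the number of users, the ratio of optimal incentive-compatible regret to first-best regret tends to one. For a single product with conclusive feedback, we characterize the limiting ratio without regularity conditions. With linear preferences, the remaining loss is an explicit constant times the $5/3$ power of the turnover rate, and a public rating attains it.
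\end{abstract}

\section{Introduction}

Platforms that recommend products learn what those products are worth from the people who try them. Someone must go first, and efficiency calls for choosing the users who lose least by doing so. These users have a reason to conceal their preferences or to ignore the advice they receive. How much does their freedom cost the group, and what should a platform do about it?

Kremer, Mansour, and Perry (2014) and Che and H\"orner (2018) showed that a platform can induce testing by controlling information. Madsen and Shmaya (2025, hereafter MS) study a steady state in which products turn over and users do not know the age of the platform's information. Identical users then accept the efficient policy, so the entire difficulty comes from heterogeneity. MS represent the platform's knowledge as a machine that is either working or broken. They show that privately informed users are optimally screened by at most two membership tiers, with reduced access for those who contribute less.

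That reduced form leaves out personalization. A user who misreports in it still enjoys his own benefit from a working machine. A user who misreports to a recommender system is sent products suited to somebody else. Restoring this feature produces a multidimensional screening problem without transfers, joined to a bandit problem. We solve it asymptotically as the number of users per inventory cycle grows. Our criterion is \emph{regret}, the shortfall from fully informed choice. The \emph{price of incentives} is the ratio of the least incentive-compatible regret to the regret of a planner who observes preferences and dictates choices (Sections \ref{se:model} and \ref{se:fb}).

Our main result is that personalization makes screening free to first order (Section \ref{se:ic}). Under regular preferences, any accurate policy that confines testing to a small fraction of users can be made exactly incentive compatible at a factor $1+\epsilon$ in regret. The required fraction does not depend on the policy or the feedback technology. The price of incentives therefore tends to one whenever the planner's cumulative regret is slowly varying, and in particular whenever feedback is conclusive. If cumulative regret merely grows more slowly than every power, the same holds outside a set of platform sizes of logarithmic density zero. Nobody's access is restricted.

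We next identify which private information remains costly (Section \ref{se:single}). In the one-product bandit model of MS, with no regularity imposed on preferences, we characterize the limiting price of incentives. In the limit it is as if the designer observed each user's fully informed choices and nothing else. Costly screening survives only among users who like exactly the same things with different intensities. The reduced form of MS describes such a population, and there the price can be arbitrarily large.

Finally, we compute the second-order loss when users differ in their outside options (Section \ref{se:rating}). At turnover rate $\rho$, first-best regret is of order $\rho$, while incentives add an explicit constant times $\rho^{5/3}$. This constant is attained without asking users anything. The platform publishes the true quality of a tested product and gives an untested product a random rating from a narrow parabolic distribution.

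Our arguments adapt several ideas from other parts of mechanism design. Nissim, Smorodinsky, and Tennenholtz (2012) obtain truthfulness by mixing a rule that is insensitive to reports with one that strictly rewards honesty. Here ordinary recommendations play the second role. Replacing an agent by a surrogate while preserving the distribution of types goes back to Hartline, Kleinberg, and Malekian (2015) and Bei and Huang (2011). In our setting the error must be small relative to a regret that is itself vanishing and may be concentrated on very few types. We meet this requirement by adapting the precision of the mechanism to the burden it imposes.

\section{Model}\label{se:model}

\subsection{Setting}

Short-lived agents arrive at Poisson rate $1$. Each takes one \emph{product} from a finite set $A$, which has at least two elements and may include an outside option. His private type $\theta\in\Theta$ is drawn independently from $\lambda$. Product $a$ gives him $v(\theta,a,\omega)$, where the \emph{state} $\omega\in\Omega$ describes the inventory. Both spaces are standard Borel. Payoffs are integrable under $\lambda\times\pi$, and under $\pi$ for each type, where $\pi$ is the prior on $\Omega$.

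At Poisson rate $\rho$ the state is redrawn from $\pi$ and a new \emph{cycle} begins. A cycle contains $1/\rho$ agents on average, so a small $\rho$ represents a large platform. When an agent takes $a$, the designer receives a conditionally independent signal whose law depends on $(a,\omega)$. This family of laws is the \emph{feedback technology}. The designer observes signals and renewals, and agents observe neither. In steady state, an agent is the $t$-th of his cycle with probability
\[w_t=\rho(1+\rho)^{-t},\qquad t=1,2,\dots.\]

\subsection{Design problem}

A \emph{mechanism} asks each agent for his type and recommends a product, using the history of the cycle and private randomization. Let $a^\theta$ be the recommendation that follows report $\theta$ at a position drawn from $w$, when earlier agents are truthful and obedient. Write
\[\ell(\theta,a,\omega)=\max_{a'}v(\theta,a',\omega)-v(\theta,a,\omega).\]
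The mechanism's \emph{regret} is $R=\int\E\,\ell(\theta,a^\theta,\omega)\,\lambda(\td\theta)$. Minimizing it is the same as maximizing utilitarian welfare. The mechanism is \emph{incentive compatible} if
\begin{equation}\label{eq:IC}\tag{IC}
\E\,\ell(\theta,a^\theta,\omega)\le \E\,\ell(\theta,\tau(a^{\theta'}),\omega)\quad\text{for all }\theta,\theta'\in\Theta\text{ and }\tau:A\to A.
\end{equation}
These constraints cover exit, disobedience, misreporting, and their combinations. Let $R^\fb(\rho)$ be the infimum of regret over all mechanisms and $R^\ic(\rho)$ the infimum subject to \eqref{eq:IC}. The price of incentives is
\[\Pi(\rho)=R^\ic(\rho)/R^\fb(\rho).\]

\subsection{Discussion of assumptions}

\paragraph{Regret:} On a large platform, any policy that eventually learns comes close to first-best welfare, however wastefully it explores. The ratio of regrets asks the more demanding question of whether learning takes place at minimum cost.

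\paragraph{Anonymous feedback:} The information from a trial does not depend on who conducts it. This corresponds to the perfect substitutability of contributions in MS. Signals may otherwise be arbitrary, and products may be correlated. We do not cover technologies in which some types are better reviewers than others.

\paragraph{Steady state:} As in MS, agents do not know their position in a cycle. The assumption matters: an agent who knew he was first could not be persuaded to try a product with an inferior prior mean.

\subsection{Related models}

\subsubsection{Incentivized exploration}

Most of this literature assumes that agents know their position, which is a tighter constraint than ours. Mansour, Slivkins, and Syrgkanis (2020) make bandit algorithms obedient at a prior-dependent factor in regret, allowing for observed types. Sellke and Slivkins (2023) show that Thompson sampling is obedient after a warm start when agents are identical and priors are independent. Kalvit, Slivkins, and Gur (2024) extend posterior sampling to settings that include private types. Immorlica, Mao, Slivkins, and Wu (2019) treat finitely many private types with deterministic rewards, and compete with the best menu that can be explored under incentives. Koh and Li (2026) ask when heterogeneous agents eventually learn enough about two products of binary quality.

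Kremer et al.\ (2014) note that identical agents who do not know their order accept the first best. Ramalingam, Bastani, and Roth (2026) use uncertainty about order to derive approximate obedience from regret bounds. To our knowledge, no earlier result matches the leading constant of unconstrained optimal regret under exact incentives with a continuum of private types.

Heterogeneity can also make myopic agents explore of their own accord (Bastani, Bayati, and Khosravi 2021). That force is not at work here. Our assumptions allow every type to prefer the outside option to every untested product.

\subsubsection{Information design}

Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017) show that public experiments can replace elicitation in static persuasion with linear preferences and two actions. Section \ref{se:rating} uses their envelope approach. Their equivalence preserves each type's payoff and overall probability of acting. Our designer also cares how often agents act when she is uninformed, since this determines her future information.

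\section{First-best benchmark}\label{se:fb}

The planner faces a Bayesian bandit problem with observed contexts. We will not need to solve it, only to summarize its difficulty.

A \emph{plan} of length $T$ assigns products to $T$ successive agents in a fixed state $\omega\sim\pi$, observing their types and signals. Its \emph{cumulative regret} $\Lambda$ is the expected sum of their losses. Let $s(\theta)$ be the expected loss of type $\theta$ from the product that is best for him given the plan's final record. The plan's \emph{terminal regret} is $\bar s=\int s\,\td\lambda$. A planner who runs the plan at the start of each cycle and then exploits its record has regret at most $\rho\Lambda+\bar s$.

Let $L(T)$ be the infimum of $\Lambda$ over plans of length $T$. It is nondecreasing. Since $w_t$ is decreasing,
\begin{equation}\label{eq:fblower}
R^\fb(\rho)\ge w_TL(T)\ge\rho e^{-\rho T}L(T)\quad\text{for every }T.
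\end{equation}

Call feedback \emph{conclusive} if, in every state, a trial of a product discloses all of its payoff-relevant attributes with probability at least some $\alpha>0$. Then $L$ is bounded, because the planner can try each product until it is disclosed. With noisy feedback $L$ may be unbounded, but it grows slowly in the standard discrete-choice model.

\begin{example}\label{ex:additive}
There is an outside option worth $0$, and products $a=1,\dots,K$ are worth $\omega_a+\theta_a$. The prior has a density on $[-1,1]^K$. Types have a density on a convex body in $(-1,1)^K$. Both densities are bounded above and away from zero.
\end{example}

\begin{proposition}\label{pr:noisy}
In Example \ref{ex:additive}, suppose that a trial of $a$ returns $\omega_a$ plus noise that, given $\omega$, has mean zero and is sub-Gaussian with a fixed parameter. Then $L(T)=O(\log^3T)$.
\end{proposition}

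\noindent Gaussian reviews and binary ratings are both covered. Section \ref{se:proofs} contains the proofs of this and all later results.

\section{Incentive-compatible mechanisms}\label{se:ic}

\subsection{Implementing a plan}

Let $a^*(\theta)$ denote the best product for type $\theta$, viewed as a function of the state. Let $B(\theta,x)$ denote an open ball.

\begin{definition}
Preferences are \emph{regular} if $(\Theta,d)$ is a compact metric space and there is $M\ge2$ such that, for all $\theta,\theta',a,\omega$ and $x>0$:
\begin{itemize}
\item[(R1)] $|v(\theta,a,\omega)-v(\theta',a,\omega)|\le d(\theta,\theta')$.
\item[(R2)] The two highest payoffs of type $\theta$ are within $x$ of each other with $\pi$-probability at most $Mx$.
\item[(R3)] $\pi\big(a^*(\theta)\ne a^*(\theta')\big)\ge d(\theta,\theta')/M$.
\item[(R4)] $\pi\big(a^*(\theta)=a^*(\theta')=a\big)\ge1/M$.
\item[(R5)] $0<\lambda(B(\theta,2x))\le M\lambda(B(\theta,x))$.
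\end{itemize}
\end{definition}

The economic content lies in (R3): different types sometimes want different products. Condition (R4) says that any two types sometimes agree on any given product. It prevents an agent from posing as his opposite and reversing the advice. Condition (R5) is the usual doubling property, and it holds for any finite type space with full support.

Example \ref{ex:additive} is regular under the sup metric. Bounded densities give (R2), and together with convexity they give (R5). For (R3) and (R4), consider states in which all products, except perhaps one, have quality near $-1$.

\begin{theorem}\label{th:plan}
Suppose that preferences are regular. There is $c_M>0$, depending only on $M$, with the following property. Let $\epsilon\in(0,1]$ and $p=c_M\,\epsilon^{4+\log_2M}$. For every feedback technology, every $\rho$, and every plan with $\rho T\le p$ and $\rho\Lambda+\bar s\le p$,
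\[R^\ic(\rho)\le(1+\epsilon)(\rho\Lambda+\bar s).\]
\end{theorem}

To see why, suppose that some types bear an expected loss $\beta$ from testing. Misreporting by a distance $x$ costs on the order of $x^2$ once testing is over. These types will therefore move at most about $\sqrt\beta$ to escape. That can be enough to ruin a plan, since efficient testers may occupy a thin sliver of the type space.

The mechanism groups types into overlapping \emph{cohorts} whose width is a large multiple of $\sqrt\beta$. During testing, an agent receives the product that the plan would assign to a random member of his cohort. Misreports are too small to change the size of any cohort by much, so the designer reproduces the plan's data exactly by discarding a few observations. The cost of treating agents as their neighbors is the squared width times the fraction of agents who arrive during testing. It is small relative to $\beta$ when that fraction is small. Widths and burdens depend on each other and vary across types, and a covering argument chooses them consistently. After testing, every agent receives the best product for the type he announces.

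\subsection{The price of incentives}

\begin{theorem}\label{th:price}
Suppose that preferences are regular and $L(T)/T\to0$.
\begin{enumerate}
\item $\limsup_{\rho\to0}\Pi(\rho)$ is bounded by a constant depending only on $M$.
\item If $L(2T)/L(T)\to1$, then $\lim_{\rho\to0}\Pi(\rho)=1$.
\item For each $\epsilon>0$, the number of positive integers $n\le N$ such that $\Pi(\rho)>1+\epsilon$ for some $\rho\in(2^{-n-1},2^{-n}]$ is $O(1+\log^+L(2^N))$.
\end{enumerate}
\end{theorem}

\begin{corollary}
With regular preferences and conclusive feedback, $\Pi(\rho)\to1$. With the noisy feedback of Proposition \ref{pr:noisy}, the price exceeds $1+\epsilon$ during at most $O(\log N)$ of the first $N$ doublings of the platform's size.
\end{corollary}

We do not prove that $L$ is slowly varying in the noisy case, so we leave open whether the exceptional sizes eventually disappear there.

\section{When screening is costly}\label{se:single}

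We now drop regularity and turn to the restless bandit in Section 7.2 of MS. An agent either abstains, which yields $0$ and no information, or \emph{consumes}, which yields $v(\theta,\omega)$ and reveals $\omega$ to the designer. For each type, $v(\theta,\cdot)$ is almost surely nonzero and is negative with positive probability. There is also an event $\Omega_+$ of positive probability on which every type likes the product. Let
\[u(\theta)=\E\,v(\theta,\omega)^+,\qquad c(\theta)=-\E\,v(\theta,\omega),\qquad\bar u=\int u\,\td\lambda.\]

\subsection{Reduced form}

Fix a mechanism. Let $Q$ be the probability that an arriving agent finds the product tested. Let $\sigma(\theta)$ be the probability that report $\theta$ is told to consume when the product is untested, and put $\bar\sigma=\int\sigma\,\td\lambda$. Let $e(\theta,\omega)$ be the probability that report $\theta$ is given the wrong advice for type $\theta$ when the product is tested and the state is $\omega$, with $e=0$ if $Q=0$. Put $D(\theta)=\E[|v(\theta,\omega)|e(\theta,\omega)]$. For $\rho\ge0$, let $y_\rho>0$ be the unique solution of
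\[\bar u-\rho y=\int(y-c)^+\,\td\lambda.\]
Clearly $y_\rho\to y_0$ as $\rho\to0$. The next result restates the first-best solution of MS as an identity that holds for every mechanism.

\begin{proposition}\label{pr:identity}
Every mechanism satisfies $\rho Q=(1-Q)\bar\sigma$. The regret of type $\theta$ is $(1-Q)\big(u(\theta)+\sigma(\theta)c(\theta)\big)+QD(\theta)$, and
\begin{equation}\label{eq:identity}
R=\rho y_\rho+(1-Q)\int(c-y_\rho)\big(\sigma-\one_{[c<y_\rho]}\big)\td\lambda+Q\int D\,\td\lambda.
\end{equation}
Both integrands are nonnegative, and $R^\fb(\rho)=\rho y_\rho$.
\end{proposition}

\subsection{Characterizing the limit}

The \emph{taste} of type $\theta$ is the event $S(\theta)=\{\omega:v(\theta,\omega)>0\}$, up to null sets. It records his fully informed choices. An \emph{option} $o=(\sigma,k)$ consists of a testing probability $\sigma\in[0,1]$ and a bounded function $k\ge0$ on $\Omega$, which measures how often wrong advice is given in each state. Its cost to type $\theta$ is
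\[C_\theta(o)=\sigma c(\theta)+\E[|v(\theta,\omega)|k(\omega)].\]
A \emph{schedule} is a measurable assignment of options $o(\theta)$, with uniformly bounded $k$ and with $\bar\sigma>0$, such that
\begin{equation}\label{eq:local}
C_\theta(o(\theta))\le C_\theta(o(\theta'))\quad\text{whenever }S(\theta)=S(\theta').
\end{equation}
No constraint links different tastes, and there are no participation or obedience constraints.

\begin{theorem}\label{th:limit}
As $\rho\to0$,
\[\frac{R^\ic(\rho)}{\rho}\longrightarrow y^*:=\inf_{\text{schedules}}\frac{\bar u+\int C_\theta(o(\theta))\,\lambda(\td\theta)}{\bar\sigma}.\]
Hence $\Pi(\rho)\to y^*/y_0$. The limit is one if an agent's taste determines whether $c(\theta)<y_0$, and in particular if distinct types have distinct tastes.
\end{theorem}

Within a taste, the designer can screen only by destroying value, as in the money-burning problem of Hartline and Roughgarden (2008). The truth-telling constraints of MS correspond to a population with one taste, in which wrong advice means withholding a good product. The following example shows how much this matters.

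\begin{example}
Two states are equally likely. Every type gets $2$ in the good state and $-2(1+c)$ in the bad state. For some $N\ge2$, a fraction $1/N$ of agents have $c=N$ and the rest have $c=N^2$. Then $y_0=2N$.

Let $C$ be the cost of a high-cost agent's option to him. That option is no more costly to a low-cost agent, so by \eqref{eq:local} the latter also bears at most $C$. The two testing probabilities are thus at most $C/N$ and $C/N^2$, and $\bar\sigma\le2C/N^2$. It follows that $y^*\ge N(N-1)/2$, and the limiting price is at least $(N-1)/4$.

Now add a third state, of arbitrarily small probability, that one type likes and the other dislikes. The limiting price becomes one.
\end{example}

The convergence is not uniform in the probability of the third state. Tiers can thus be useful on a platform that is small relative to the diversity of its users.

\section{Public ratings}\label{se:rating}

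We continue with one product and let $v(\theta,\omega)=\omega-\theta$. Quality has a continuous positive density $f$ on $[0,1]$, with mean $\mu$. Types have a continuous positive density $g$ on $[\underline\theta,\bar\theta]\subset(0,1)$, with distribution function $G$. In the limit, the first best asks types below $t=\mu+y_0$ to test. Since $\bar u>0$, we have $t>\underline\theta$. We assume $t<\bar\theta$, so that some types are excused. Define
\[b=\left(\frac{3\rho\,y_0^2}{2f(t)G(t)}\right)^{1/3},\qquad K(x)=\tfrac34(1-x^2)^+.\]

\begin{theorem}\label{th:rating}
As $\rho\to0$,
\[R^\ic(\rho)-R^\fb(\rho)\sim\frac{3g(t)}{10}\left(\frac{3y_0^2}{2f(t)}\right)^{2/3}\left(\frac{\rho}{G(t)}\right)^{5/3}.\]
The same asymptotic loss is attained in an equilibrium of the following policy, which elicits nothing. A tested product is publicly rated $\omega$. An untested product is rated $\mu+y_\rho+bX$, where $X$ has density $K$ and is redrawn at each arrival.
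\end{theorem}

Agents know the policy and interpret ratings by Bayes' rule. A narrow distribution of invented ratings selects nearly the right testers, but it makes agents distrust genuine ratings in that range. The first consideration costs on the order of $\rho b^2$ and the second $\rho^2/b$. This is the tradeoff between the second moment and the squared $L^2$ norm of a density, which also leads to the kernel $K$ in statistics (Epanechnikov 1969). The lower bound shows that menus, tiers, and private messages cannot improve even the leading constant.

\section{Proofs}\label{se:proofs}

\subsection{Proof of Proposition \ref{pr:noisy}}

We use a variant of action elimination (Even-Dar, Mannor, and Mansour 2006). Let $T\ge2$. After $n$ trials of a product, estimate its quality by the sample mean, or by zero if $n=0$. Give the estimate radius $x_n=(C_0\log T/(n+1))^{1/2}$. The outside option has radius zero. A round is \emph{accurate} if every quality lies within the current radius of its estimate. For large $C_0$, a union bound shows that all rounds are accurate with probability at least $1-1/T$. Losses are bounded, so inaccurate rounds contribute $O(1)$.

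A product is \emph{plausible} for the arriving type if its upper confidence bound on his payoff is at least every lower confidence bound. The plan chooses uniformly among plausible products. In an accurate round the best product is plausible, so a loss requires at least two plausible products. In that case, \emph{charge} the round to $(a,n)$, where $a$ is a plausible product of largest radius and $n$ is its number of trials. The payoffs of plausible products are then within $4x_n$ of each other. The loss is therefore at most $4x_n$, and $|\Delta|\le4x_n$, where $\Delta(\theta)$ is the payoff of $a$ minus that of the best other product.

Fix $(a,n)$ and $\omega$. Let $q=\lambda(|\Delta|\le4x_n)$ and $q_+=\lambda(\Delta>4x_n)$, and assume $q>0$, as otherwise nothing is charged. Consider an accurate round in which $a$ has had $n$ trials. If the round is charged to $(a,n)$ with conditional probability $q'\le q$, then $a$ is tried with conditional probability at least $(q'+q_+)/|A|$. The $(n+1)$-th trial occurs at most once. Hence the expected number of charges is at most
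\[\min\left(\frac{|A|q}{q+q_+},\,Tq\right)\le\frac{2|A|q}{q+q_++1/T}\le2|A|\log\frac{q+q_++1/T}{q_++1/T}.\]
Hold the other qualities fixed and write $\Delta=\omega_a+Y(\theta)$. The last logarithm is at most $\Gamma(\omega_a+5x_n)-\Gamma(\omega_a-4x_n)$, where $\Gamma(z)=\log(1/T+\lambda(Y>-z))$. This function is nondecreasing, with total increase $\log(T+1)$. The integral of the difference over $\omega_a$ is thus at most $9x_n\log(T+1)$. As the prior density is bounded, cumulative regret is $O(1+\sum_{n<T}x_n^2\log T)=O(\log^3T)$.\qed

\subsection{Proof of Theorem \ref{th:plan}}

Throughout, $C$ denotes constants that depend only on $M$. By (R1), $\ell$ is $2$-Lipschitz in the type. By (R3), $\Theta$ has diameter at most $M$.

\begin{lemma}\label{le:loss}
Let $a$ be any random product, jointly distributed with $\omega\sim\pi$. For all $\theta,z\in\Theta$ and $\eta\in(0,1]$,
\begin{align}
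\Pr(a\ne a^*(\theta))&\le2\sqrt{M\,\E\,\ell(\theta,a,\omega)},\label{eq:mistake}\\
\E\,\ell(z,a,\omega)&\le(1+\eta)\,\E\,\ell(\theta,a,\omega)+4Md(\theta,z)^2/\eta.\label{eq:transfer}
\end{align}
\end{lemma}

\begin{proof}
By (R2) and Markov's inequality, the probability in \eqref{eq:mistake} is at most $Mx+\E\,\ell(\theta,a,\omega)/x$ for every $x>0$. Optimizing over $x$ gives the claim.

Let $d=d(\theta,z)$. Suppose that the two highest payoffs of $\theta$ differ by more than $2d/\eta$. Then $z$ and $\theta$ have the same best product. Either $a$ is that product and both losses vanish, or $\ell(z,a,\omega)\le\ell(\theta,a,\omega)+2d\le(1+\eta)\ell(\theta,a,\omega)$. The remaining states have probability at most $2Md/\eta$, and in them the losses differ by at most $2d$.
\end{proof}

The next lemma constructs the cohorts. It adapts the Calder\'on--Zygmund and Whitney decompositions for doubling measures (Coifman and Weiss 1971). We use the following covering theorem (Heinonen 2001, Theorem 1.2): every family of balls of bounded radii in a metric space has a disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius.

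\begin{lemma}\label{le:cohorts}
Let $\zeta,\delta>0$, and let $F\ge\zeta$ be measurable with $\int F\,\td\lambda\le\delta^2$. There are a $1$-Lipschitz function $h:\Theta\to[\sqrt\zeta/\delta,2M]$, finitely many points $x_i$, and continuous functions $\varphi_i\ge0$ summing to one, such that, with $h_i=h(x_i)$:
\begin{itemize}
\item[(i)] $\int h^2\,\td\lambda\le C\delta^{-2}\int F\,\td\lambda$.
\item[(ii)] For each $\theta$, the $\lambda$-average of $F$ on $B(\theta,h(\theta))$ is at most $\delta^2h(\theta)^2$.
\item[(iii)] $\varphi_i$ vanishes outside $B(x_i,h_i/2)$, and $\int\varphi_i\,\td\lambda\ge\lambda(B(x_i,h_i))/C$.
\item[(iv)] $|\varphi_i(\theta)-\varphi_i(z)|\le Cd(\theta,z)/h(\theta)$ whenever $d(\theta,z)\le h(\theta)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $B(x,r)$ \emph{heavy} if the average of $F$ on it exceeds $\delta^2r^2$. Every ball with $r<\sqrt\zeta/\delta$ is heavy, and none with $r>M$ is. Define
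\[h(\theta)=\sup\{2r-d(\theta,x):B(x,r)\text{ is heavy}\}.\]
This function is $1$-Lipschitz and has the stated bounds. If $B(\theta,h(\theta))$ were heavy, we would have $h(\theta)\ge2h(\theta)$. This proves (ii).

Apply the covering theorem to the heavy balls, obtaining disjoint balls $B(z_j,r_j)$. They have positive measure, so there are countably many. Given $\theta$, choose a heavy ball with $2r-d(\theta,x)>h(\theta)/2$ and a selected ball that meets it and has $r_j\ge r/2$. Then $h(\theta)<8r_j$ and $d(\theta,z_j)<3r+r_j<8r_j$. By (R5),
\[\int h^2\,\td\lambda\le\sum_j64r_j^2\lambda(B(z_j,8r_j))\le64M^3\sum_jr_j^2\lambda(B(z_j,r_j))\le\frac{64M^3}{\delta^2}\int F\,\td\lambda,\]
which is (i).

Now choose a maximal set of points $x_i$ for which the balls $B(x_i,h_i/20)$ are disjoint. It is finite by compactness. Put
\[\psi_i(\theta)=\big(1-2d(\theta,x_i)/h_i\big)^+,\qquad\varphi_i=\psi_i\Big/\sum_j\psi_j.\]
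By maximality, each $\theta$ has an index $i$ with $20d(\theta,x_i)<h(\theta)+h_i\le2h_i+d(\theta,x_i)$. Hence $\sum_j\psi_j\ge1/2$.

If $\psi_i(\theta)>0$, then $2h(\theta)/3<h_i<2h(\theta)$. In that case
\[B(x_i,h_i/20)\subset B(\theta,2h(\theta))\subset B(x_i,2^7h_i/20).\]
By disjointness and (R5), at most $M^7$ of the $\psi_i$ are positive at any point. Thus $\varphi_i\ge M^{-7}/2$ on $B(x_i,h_i/4)$, and (R5) gives (iii).

Finally, let $d(\theta,z)\le h(\theta)/2$. At most $2M^7$ of the $\psi_j$ are positive at $\theta$ or $z$. Each has $h_j\ge h(\theta)/3$ and is $2/h_j$-Lipschitz. Together with $\sum_j\psi_j\ge1/2$, this gives (iv).
\end{proof}

We now prove the theorem. Let $m=\log_2M$ and set
\[\eta=\epsilon/4,\qquad\kappa=c_0\eta,\qquad\delta=\kappa^{1+m/2},\qquad p=\kappa^2\delta^2=\kappa^{m+4},\]
where $c_0\in(0,1)$ is sufficiently small in terms of $M$. Fix $\zeta\in(0,p/2)$.

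\paragraph{Step 1: The target process.}
Let $H_n$ be the plan's record after $n$ agents, including its random seed. Let $\alpha(H_n,\theta)$ be the product it assigns next to type $\theta$. Consider a slowed version of the plan, in which each arrival advances the record by one step with probability $1-\eta$ until it reaches $H_T$. The times of the advances are independent of $(\omega,H_T)$. We first compute incentives as if the designer's record followed this process, and we verify in Step 4 that it does.

Let $\gamma_n$ be the probability that an agent arrives when the record has length $n$. Since $w_t\le\rho$, we have $\gamma_n\le\rho/(1-\eta)$ for $n<T$. Hence $\sum_{n<T}\gamma_n\le2p$. Define
\[\beta(\theta)=\sum_{n<T}\gamma_n\,\E\,\ell(\theta,\alpha(H_n,\theta),\omega),\qquad F=\beta+s+\zeta.\]
Then $\int\beta\,\td\lambda\le\rho\Lambda/(1-\eta)$ and $\int F\,\td\lambda\le2p\le\delta^2$. Apply Lemma \ref{le:cohorts}. Write $\bar\varphi_i=\int\varphi_i\,\td\lambda$, and let $\lambda_i$ be the probability measure $\varphi_i\lambda/\bar\varphi_i$.

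A message $z\in\Theta$ is answered as follows. If the record has length $n<T$, draw a cohort $i$ with probability $\varphi_i(z)$, draw a surrogate $\tilde\theta\sim\lambda_i$, and recommend $\alpha(H_n,\tilde\theta)$. If the record is complete, recommend the best product for $z$ given $H_T$. Call the resulting recommendation $\hat a^z$. The agent sees nothing else.

\paragraph{Step 2: Regret from an honest message.}
An agent of type $z$ and his surrogate lie in the same ball $B(x_i,h_i/2)$, so their distance is less than $h_i<2h(z)$. The length of the record is independent of $\omega$. We may therefore apply \eqref{eq:transfer} for each length and surrogate, obtaining
\[\E\,\ell(z,\hat a^z,\omega)\le r(z):=s(z)+(1+\eta)\sum_i\varphi_i(z)\int\beta\,\td\lambda_i+\frac{32Mp}{\eta}h(z)^2.\]
The function $r$ is continuous, because $s$ is $2$-Lipschitz. Since $\sum_i\bar\varphi_i\lambda_i=\lambda$, part (i) of Lemma \ref{le:cohorts} gives
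\begin{equation}\label{eq:average}
\int r\,\td\lambda\le\bar s+(1+\eta)\int\beta\,\td\lambda+\frac{C\kappa^2}{\eta}\int F\,\td\lambda\le(1+\epsilon)(\rho\Lambda+\bar s)+\zeta.
\end{equation}
Here we chose $c_0$ so that $C\kappa^2\le\eta^2$, and used $(1+2\eta)/(1-\eta)\le1+4\eta$.

We also have the pointwise bound
\begin{equation}\label{eq:pointwise}
r(z)+\zeta\le C\kappa^2h(z)^2.
\end{equation}
Indeed, $\zeta\le\delta^2h(z)^2$, and both $\delta^2$ and $p/\eta$ are at most $\kappa^2$. By (ii) and (iii), $\int\beta\,\td\lambda_i\le C\delta^2h_i^2$, and $h_i<2h(z)$ when $\varphi_i(z)>0$. To bound $s(z)$, note that \eqref{eq:transfer} implies $s(z)\le2s(\theta)+4Md(\theta,z)^2$. Average over $\theta\in B(z,\kappa h(z))$. By (R5), this ball has at least a fraction $\kappa^m/M$ of the measure of $B(z,h(z))$. So (ii) yields
\[s(z)\le2M\kappa^{-m}\delta^2h(z)^2+4M\kappa^2h(z)^2=6M\kappa^2h(z)^2.\]

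\paragraph{Step 3: Best responses.}
Restrict messages to a finite set $Z\subset\Theta$ so fine that every $\theta$ has some $z\in Z$ with $r(z)+2d(\theta,z)\le r(\theta)+\zeta$. For each type choose, measurably, a pair $(z(\theta),\tau)$ that minimizes $\E\,\ell(\theta,\tau(\hat a^z),\omega)$ over $z\in Z$ and $\tau:A\to A$. The minimum is at most $r(\theta)+\zeta$.

Write $z=z(\theta)$. By \eqref{eq:mistake} and \eqref{eq:pointwise},
\[\Pr\big(\tau(\hat a^z)\ne a^*(\theta)\big)\le C\kappa h(\theta),\qquad\Pr\big(\hat a^z\ne a^*(z)\big)\le C\kappa h(z).\]
Therefore
\[\pi\big(\tau(a^*(z))\ne a^*(\theta)\big)\le C\kappa\big(h(\theta)+h(z)\big).\]
For small $c_0$, the right-hand side is less than $1/M$. By (R4), $\tau$ must be the identity. Then (R3) gives $d(\theta,z)\le C\kappa(2h(\theta)+d(\theta,z))$. Decreasing $c_0$ if necessary,
\begin{equation}\label{eq:shade}
d(\theta,z(\theta))\le C\kappa h(\theta)\le h(\theta)/2.
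\end{equation}

\paragraph{Step 4: Reproducing the plan.}
Under these responses, an agent who arrives during testing joins cohort $i$ with probability $m_i=\int\varphi_i(z(\theta))\,\lambda(\td\theta)$. Restrict the integral to $B(x_i,h_i/2)$ and use \eqref{eq:shade}, (iii), and (iv). For small $c_0$,
\[m_i\ge\bar\varphi_i-C\kappa\lambda(B(x_i,h_i))\ge(1-\eta)\bar\varphi_i.\]
After serving a member of cohort $i$, the designer appends the surrogate, the product, and the signal to her record with probability $(1-\eta)\bar\varphi_i/m_i$. Otherwise she discards them.

Given the state and the past, the record then advances with probability $1-\eta$. When it advances, the recorded type has law $\sum_i\bar\varphi_i\lambda_i=\lambda$, and the product is the one the plan assigns to that type. The signal has the correct law because feedback is anonymous. This is exactly the process of Step 1.

The direct mechanism that treats report $\theta$ as message $z(\theta)$ thus satisfies \eqref{eq:IC}. By \eqref{eq:average}, its regret is at most $(1+\epsilon)(\rho\Lambda+\bar s)+2\zeta$. Since $\zeta$ is arbitrarily small, the theorem follows.\qed

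\subsection{Proof of Theorem \ref{th:price}}

The first product assigned by a plan is independent of the state, so (R4) and \eqref{eq:mistake} give $L(1)>0$. Fix $\epsilon\in(0,1]$. Decrease the $p$ of Theorem \ref{th:plan} to a power of $1/2$ not exceeding $\epsilon$. For large $n$ and $\rho\in(2^{-n-1},2^{-n}]$, let $T=2^np$, so that $p/2<\rho T\le p$. Put
\[x_n=1-L(T/2)/L(T)\in[0,1).\]

Take a plan of length $T$ with $\Lambda$ arbitrarily close to $L(T)$. Its terminal regret is at most the expected loss in any of its rounds, since the final record contains all earlier information. Its first $T/2$ rounds lose at least $L(T/2)$. Hence $\bar s\le2(\Lambda-L(T/2))/T$. In particular $\rho\Lambda+\bar s\le3\Lambda/T\le p$ for large $n$. Theorem \ref{th:plan} and \eqref{eq:fblower} now give
\begin{equation}\label{eq:ratio}
\Pi(\rho)\le(1+\epsilon)e^\epsilon\left(1+4x_n/p\right).
\end{equation}

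Taking $\epsilon=1$ proves part 1. In part 2, $x_n\to0$ and $\epsilon$ is arbitrary. For part 3, note that $x_n\le\log L(T)-\log L(T/2)$. The sum of the $x_n$ up to $N$ is therefore at most $\log(L(2^N)/L(1))$, and only $O(1+\log^+L(2^N))$ of them exceed $\epsilon p$. For all other large $n$, \eqref{eq:ratio} gives $\Pi(\rho)\le1+O(\epsilon)$. Rescaling $\epsilon$ completes the proof.\qed

\subsection{Proof of Proposition \ref{pr:identity}}

Let $U_t$ be the probability that none of the first $t-1$ agents of a cycle consumes. Then $1-Q=\sum_tw_tU_t$. Using $U_1=1$ and $w_t=(1+\rho)w_{t+1}$,
\[(1-Q)\bar\sigma=\sum_tw_t(U_t-U_{t+1})=(1-Q)-(1+\rho)(1-Q-w_1)=\rho Q.\]
Nothing that happens before the first signal depends on $\omega$. So the state has law $\pi$ whether or not the product is tested, and advice about an untested product is independent of it. This gives the regret of each type.

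Integrate over types and add $y_\rho(\rho Q-(1-Q)\bar\sigma)=0$. Substituting $\bar u=\rho y_\rho+\int(y_\rho-c)^+\td\lambda$ gives \eqref{eq:identity}. Both integrals in it vanish when $\sigma=\one_{[c<y_\rho]}$ and $e=0$.\qed

\subsection{Proof of Theorem \ref{th:limit}}

The definition of $y_0$ implies $\bar u+\int\sigma c\,\td\lambda\ge y_0\bar\sigma$, with equality at $\sigma=\one_{[c<y_0]}$. Hence $y^*\ge y_0$. If taste determines whether $c<y_0$, this $\sigma$ together with $k=0$ is a schedule, and $y^*=y_0$. Also $y^*<\infty$, because $\sigma=1$, $k=0$ is always a schedule. It remains to prove convergence.

\paragraph{Lower bound.}
Given an incentive-compatible mechanism, set $k=Qe/(1-Q)$. A type $\theta$ who reports $\theta'$ with the same taste and obeys has regret $(1-Q)(u(\theta)+C_\theta(o(\theta')))$. So \eqref{eq:local} holds. Let $Y=\bar u+\int C_\theta(o(\theta))\,\lambda(\td\theta)$. Then $Y\ge y^*\bar\sigma$. Since $u+\sigma c=(1-\sigma)\E v^++\sigma\E v^-$, we also have $Y\ge Y_0:=\int\min(\E v^+,\E v^-)\,\td\lambda>0$. By Proposition \ref{pr:identity},
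\[\frac R\rho=\frac{Y}{\rho+\bar\sigma}\ge\left(\frac\rho{Y_0}+\frac1{y^*}\right)^{-1}\longrightarrow y^*.\]

\paragraph{Finite menus.}
For the upper bound, fix a schedule with $k\le B$, and fix $\eta\in(0,\bar\sigma/5)$. Let $\bar v(\theta)=\E|v(\theta,\omega)|$. Give tastes the complete separable metric $\pi(S\triangle S')$. Give options with $k\le B$ the separable metric $|\sigma-\sigma'|+\E|k-k'|$.

Each $C_\theta$ is uniformly continuous on these options, because $v(\theta,\cdot)$ is integrable. So there is $\zeta\in(0,\eta)$ such that, outside a set of types of measure $\eta/3$, options at distance less than $\zeta$ differ in cost by at most $\eta^2\bar v(\theta)$. Choose finitely many options $o_j=(\sigma_j,k_j)$ and a measurable index $j(\theta)$, defined outside a set of measure at most $\eta/3$, such that $o_{j(\theta)}$ is at distance less than $\zeta$ from $o(\theta)$.

A \emph{menu} is a nonempty set of indices. Disintegrate $\lambda$ by taste. Let $J(S)$ consist of the indices that have positive conditional probability given taste $S$, with $J(S)=\{1\}$ if there are none. By Lusin's theorem, $J(\cdot)$ is continuous on a compact set of tastes of measure at least $1-\eta/3$. Its level sets there are disjoint compact sets. So there are continuous functions $\varphi_J\ge0$ of taste, indexed by menus and summing to one, such that $\varphi_{J(S)}(S)=1$ on that set.

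Write $J_\theta=J(S(\theta))$. We have obtained a set $\Theta_0$ of measure at least $1-\eta$ on which $j(\theta)\in J_\theta$, $\varphi_{J_\theta}(S(\theta))=1$, $\sigma_{j(\theta)}\ge\sigma(\theta)-\eta$, and
\begin{equation}\label{eq:approx}
C_\theta(o_{j(\theta)})-\eta^2\bar v(\theta)\le C_\theta(o(\theta))\le C_\theta(o_j)+\eta^2\bar v(\theta)\quad\text{for all }j\in J_\theta.
\end{equation}
The second inequality follows from \eqref{eq:local}: for almost every such $\theta$, each index in $J_\theta$ is assigned to some type with taste $S(\theta)$.

We penalize low testing by replacing $k_j$ with $\tilde k_j=k_j+\eta(1-\sigma_j)$. This is a counterpart of the discounting device for approximately optimal menus in Madar\'asz and Prat (2017). The modified cost is
\[\tilde C_\theta(j)=C_\theta(o_j)+\eta\bar v(\theta)(1-\sigma_j),\]
and $0\le u(\theta)+\tilde C_\theta(j)\le(B+3)\bar v(\theta)$.

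\paragraph{The mechanism.}
Let $X_\theta(S)=\E[|v(\theta,\omega)|\one_{S\triangle S(\theta)}]$. As $v\ne0$ almost surely, $X_\theta(S)\to0$ implies $S\to S(\theta)$. By separability and dominated convergence, there is a finite set $Z_\rho$ of tastes of actual types such that $\xi_\rho(\theta)=\min_{S\in Z_\rho}X_\theta(S)$ has integral at most $\rho^2$. Take any sequence $\rho\to0$, and pass to a subsequence along which $\xi_\rho/\rho\to0$ almost everywhere.

A message consists of a taste $S\in Z_\rho$ and a choice $j_J\in J$ from each menu. The designer privately draws $J$ with probability $\varphi_J(S)$ and uses $j=j_J$. If she has no state on record, she recommends consumption with probability $\sigma_j$. Otherwise she recommends consumption exactly on $S$, but reverses the advice with probability $\rho\tilde k_j(\omega)/x$, where $x=\bar\sigma-5\eta$.

Suppose for now that a state is on record with probability $Q=x/(x+\rho)$, independently of $\omega$. An obedient type $\theta$ then has regret
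\begin{equation}\label{eq:message}
(1-Q)\Big(u(\theta)+\sum_J\varphi_J(S)\tilde C_\theta(j_J)\Big)+\chi X_\theta(S)
\end{equation}
for some $\chi\in[Q-2(B+1)(1-Q),Q]$. The factor $\chi$ accounts for reversals that correct a mismatch between $S$ and $S(\theta)$. For small $\rho$ it lies in $[1/2,1]$.

\paragraph{Best responses.}
By reporting a taste that attains $\xi_\rho(\theta)$, every type can secure regret at most $(1-Q)(B+3)\bar v(\theta)+\xi_\rho(\theta)$. By also choosing $j(\theta)$ from $J_\theta$, almost every $\theta\in\Theta_0$ can secure
\begin{equation}\label{eq:secure}
(1-Q)\big(u(\theta)+\tilde C_\theta(j(\theta))+o(1)\big).
\end{equation}
Fix such a type. His optimal regret tends to zero. Always consuming or always abstaining has regret bounded away from zero. So does reversing the advice, since every taste in $Z_\rho$ contains $\Omega_+$. He therefore obeys for small $\rho$.

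By \eqref{eq:message}, his reported taste converges to $S(\theta)$, and so $J_\theta$ is drawn with probability tending to one. Let $j'$ be his choice from $J_\theta$. Comparing \eqref{eq:message} with \eqref{eq:secure} gives $\tilde C_\theta(j')\le\tilde C_\theta(j(\theta))+o(1)$. By \eqref{eq:approx},
\[\sigma_{j'}\ge\sigma_{j(\theta)}-2\eta-o(1)\ge\sigma(\theta)-3\eta-o(1).\]

Let every type use a measurably selected best response. By Fatou's lemma, an agent who arrives when no state is on record consumes with probability at least $\bar\sigma-4\eta-o(1)>x$. The designer records the revealed state with the probability that makes the recording rate exactly $x$. The balance calculation in Proposition \ref{pr:identity} confirms that a state is then on record with probability $Q$, independently of $\omega$. The direct mechanism that carries out each type's best response on his behalf satisfies \eqref{eq:IC}.

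Finally, $(1-Q)/\rho\to1/x$. By \eqref{eq:approx}, \eqref{eq:secure}, and the integrable bound above,
\[\limsup\frac{R^\ic(\rho)}\rho\le\frac1{\bar\sigma-5\eta}\left(\bar u+\int C_\theta(o(\theta))\,\td\lambda+2\eta\int\bar v\,\td\lambda+(B+3)\int_{\Theta\setminus\Theta_0}\bar v\,\td\lambda\right).\]
The original sequence was arbitrary. Let $\eta\to0$ and take the infimum over schedules.\qed

\subsection{Proof of Theorem \ref{th:rating}}

Write $t_\rho=\mu+y_\rho$, $f_0=f(t)$, and $g_0=g(t)$. For a given mechanism, let $\epsilon=(1-Q)/Q=\rho/\bar\sigma$. Since $c(\theta)=\theta-\mu$, identity \eqref{eq:identity} becomes
\begin{equation}\label{eq:gap}
\frac{R-R^\fb}{Q}=\epsilon\int(\theta-t_\rho)\big(\sigma-\one_{[\theta<t_\rho]}\big)g\,\td\theta+\int Dg\,\td\theta.
\end{equation}
In both halves of the proof we will have $\epsilon\sim\rho/G(t)$, and hence $Q\to1$ and
\begin{equation}\label{eq:band}
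b^3\sim3\epsilon y_0^2/(2f_0).
\end{equation}
The expression in the theorem is then asymptotic to $\frac3{10}g_0\epsilon b^2$.

\paragraph{Upper bound.}
Let $K_b(z)=K((z-t_\rho)/b)/b$ be the density of invented ratings. If the odds that the product is untested are $\epsilon$, the expected quality given rating $z$ is
\[m(z)=z-\frac{\epsilon K_b(z)(z-\mu)}{f(z)+\epsilon K_b(z)}.\]
Type $\theta$ consumes when $m(z)\ge\theta$. These choices are consistent with the odds $\epsilon$ if $\rho=\epsilon\int K_b(z)G(m(z))\,\td z$.

Uniformly for $\epsilon\in[0,2\rho/G(t)]$, we have $m(z)-z=O(\rho/b)=O(b^2)$, so the last integral tends to $G(t)$. The intermediate value theorem gives a solution, and it satisfies $\epsilon\sim\rho/G(t)$. This is an equilibrium, and the associated direct mechanism satisfies \eqref{eq:IC}.

Using $\int x^2K=1/5$ and $\int K^2=3/5$, the two terms in \eqref{eq:gap} are
\begin{align*}
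\epsilon\int K_b(z)\int_{t_\rho}^{m(z)}(\theta-t_\rho)g(\theta)\,\td\theta\,\td z&\sim\frac{g_0\epsilon b^2}{10},\\
\int f(z)\int_{m(z)}^z(z-\theta)g(\theta)\,\td\theta\,\td z&\sim\frac{g_0\epsilon^2y_0^2}{2f_0}\cdot\frac3{5b}\sim\frac{g_0\epsilon b^2}5,
\end{align*}
where the last step uses \eqref{eq:band}. Their sum is as claimed.

\paragraph{Lower bound.}
By the upper bound, it suffices to consider incentive-compatible mechanisms with $R-R^\fb=O(\rho^{5/3})$. Since $1-Q\ge\rho/(1+\rho)$, the first integral in \eqref{eq:identity} tends to zero. Thus $\bar\sigma\to G(t)$ and $\epsilon\sim\rho/G(t)$.

Let $N(\theta)=\E[e(\theta,\omega)\operatorname{sign}(\theta-\omega)]$. Type $\theta$ consumes with probability
\[q(\theta)=(1-Q)\sigma(\theta)+Q\big(\pi(\omega>\theta)+N(\theta)\big).\]
Truthful reporting makes his payoff a maximum of affine functions of $\theta$. It is therefore Lipschitz, with derivative $-q$ almost everywhere. By Proposition \ref{pr:identity}, this payoff equals $Q(u-J)$, where $J=\epsilon\sigma\cdot(\theta-\mu)+D$. Since $u'(\theta)=-\pi(\omega>\theta)$, the function $J$ is Lipschitz and
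\[J'=\epsilon\sigma+N\quad\text{almost everywhere.}\]

We attach a multiplier to this constraint. Let
\[\chi(\theta)=\frac{g_0}2\big(b^2-(\theta-t_\rho)^2\big)^+,\qquad\psi(\theta)=\frac{\chi(\theta)}{\theta-\mu},\]
with $\psi=0$ wherever $\chi=0$. For small $\rho$, these functions are supported in the interior of the type space, and $0\le\psi=O(b^2)$ and $\psi'=O(b)$. Hence
\[0=\int(\psi J)'\,\td\theta=\epsilon\int\sigma\chi'\,\td\theta+\int(\psi'D+\psi N)\,\td\theta.\]
Adding this to \eqref{eq:gap} gives
\begin{equation}\label{eq:dual}
\frac{R-R^\fb}Q=\epsilon\int\Big((\theta-t_\rho)\big(\sigma-\one_{[\theta<t_\rho]}\big)g+\sigma\chi'\Big)\td\theta+\int\big((g+\psi')D+\psi N\big)\td\theta.
\end{equation}

Both integrands are nonnegative when $|\theta-t_\rho|>b$. Inside this window, the first equals $(t_\rho-\theta)^+g+(\theta-t_\rho)(g-g_0)\sigma$. The first term in \eqref{eq:dual} is therefore at least $(\frac12-o(1))g_0\epsilon b^2$.

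For the second, minimize over $e(\theta,\omega)\in[0,1]$ in each state. Uniformly in the window,
\[(g+\psi')D+\psi N\ge-\int_\theta^1\big(\psi-(g+\psi')(\omega-\theta)\big)^+f(\omega)\,\td\omega=-(1+o(1))\frac{f_0\psi^2}{2g_0}.\]
Now $\int\psi^2\,\td\theta\sim4g_0^2b^5/(15y_0^2)$. By \eqref{eq:band}, the second term in \eqref{eq:dual} is at least $-(\frac15+o(1))g_0\epsilon b^2$. Consequently $R-R^\fb\ge(\frac3{10}-o(1))g_0\epsilon b^2$.\qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{3pt}

\noindent\hspace{-1.5em}Bastani, H., M. Bayati, and K. Khosravi (2021). ``Mostly Exploration-Free Algorithms for Contextual Bandits.'' \emph{Management Science} 67.

Bei, X. and Z. Huang (2011). ``Bayesian Incentive Compatibility via Fractional Assignments.'' \emph{ACM--SIAM Symposium on Discrete Algorithms}.

Che, Y.-K. and J. H\"orner (2018). ``Recommender Systems as Mechanisms for Social Learning.'' \emph{Quarterly Journal of Economics} 133.

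Coifman, R. and G. Weiss (1971). \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}. Springer.

Epanechnikov, V. (1969). ``Non-Parametric Estimation of a Multivariate Probability Density.'' \emph{Theory of Probability and Its Applications} 14.

Even-Dar, E., S. Mannor, and Y. Mansour (2006). ``Action Elimination and Stopping Conditions for the Multi-Armed Bandit and Reinforcement Learning Problems.'' \emph{Journal of Machine Learning Research} 7.

Hartline, J., R. Kleinberg, and A. Malekian (2015). ``Bayesian Incentive Compatibility via Matchings.'' \emph{Games and Economic Behavior} 92.

Hartline, J. and T. Roughgarden (2008). ``Optimal Mechanism Design and Money Burning.'' \emph{ACM Symposium on Theory of Computing}.

Heinonen, J. (2001). \emph{Lectures on Analysis on Metric Spaces}. Springer.

Immorlica, N., J. Mao, A. Slivkins, and Z. S. Wu (2019). ``Bayesian Exploration with Heterogeneous Agents.'' arXiv:1902.07119.

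Kalvit, A., A. Slivkins, and Y. Gur (2024). ``Incentivized Exploration via Filtered Posterior Sampling.'' arXiv:2402.13338.

Koh, A. and R. Li (2026). ``Balanced Social Learning.'' arXiv:2610.25814.

Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017). ``Persuasion of a Privately Informed Receiver.'' \emph{Econometrica} 85.

Kremer, I., Y. Mansour, and M. Perry (2014). ``Implementing the `Wisdom of the Crowd'.'' \emph{Journal of Political Economy} 122.

Madar\'asz, K. and A. Prat (2017). ``Sellers with Misspecified Models.'' \emph{Review of Economic Studies} 84.

Madsen, E. and E. Shmaya (2025). ``Collective Upkeep.'' arXiv:2407.05196, version of January 31, 2025.

Mansour, Y., A. Slivkins, and V. Syrgkanis (2020). ``Bayesian Incentive-Compatible Bandit Exploration.'' \emph{Operations Research} 68.

Nissim, K., R. Smorodinsky, and M. Tennenholtz (2012). ``Approximately Optimal Mechanism Design via Differential Privacy.'' \emph{Innovations in Theoretical Computer Science}.

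Ramalingam, R., O. Bastani, and A. Roth (2026). ``Prior-Agnostic Incentive-Compatible Exploration.'' arXiv:2602.20465.

Sellke, M. and A. Slivkins (2023). ``The Price of Incentivizing Exploration: A Characterization via Thompson Sampling and Sample Complexity.'' \emph{Operations Research} 71.

\endgroup
\end{document}
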